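\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\F}{\mathcal F}
\newcommand{\A}{\mathcal A}
\newcommand{\ou}{\overline u}
\newcommand{\uv}{\underline v}
\DeclareMathOperator*{\esssup}{ess\,sup}

\begin{document}
\title{\Large\bf A uniqueness criterion for Aronsson equations:
$L^\infty$ variational problems versus Hamilton--Jacobi equations}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Dirichlet problem
$$
\begin{cases}
H_p(x,Du)\cdot D\big(H(x,Du)\big)=0 &\text{in }\Omega\subset\R^n,\\
u=g&\text{on }\partial\Omega
\end{cases}
$$
can lose uniqueness when $H$ depends on $x$. We determine when this
happens. Let $H$ be smooth and uniformly convex in $p$, and suppose that
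$n\le3$ or that $H(x,\cdot)$ is smallest at $p=0$. Then uniqueness holds in
all subdomains if and only if it holds for all the first order equations
$H(x,Dw)=c$. For $H=\frac12|p|^2+V(x)$, in any dimension, the criterion is
that $V$ obeys the maximum principle. When it fails, a solution is
determined by $g$ and by its values on the peaks of $V$. For the
Hamiltonians $H(x,p)-\lambda z$, in any dimension, we show that an Aubry set
is a uniqueness set. We also answer a question of Yu on the number of
intermediate solutions.
\end{abstract}

\section{Introduction}

Fix a bounded open set $\Omega\subset\R^n$, a number $\lambda\in\R$, and a
function $H\in C^\infty(\R^n\times\R^n)$ such that, for some $\theta>0$,
\begin{equation}\label{H}
\theta I\le D_p^2H\le\theta^{-1}I,\quad
|H(x,0)|+|H_p(x,0)|\le\theta^{-1},\quad
|H_x|\le\theta^{-1}(1+|p|^2).
\end{equation}
A locally Lipschitz function $u$ is an \emph{absolute minimizer} in $\Omega$
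if
$$
\esssup_Y\,\big(H(x,Du)-\lambda u\big)\le\esssup_Y\,\big(H(x,Df)-\lambda f\big)
$$
whenever $Y\Subset\Omega$ is open and $f\in W^{1,\infty}(Y)\cap C(\bar Y)$
equals $u$ on $\partial Y$. By [BJW] and [C], absolute minimizers are
viscosity solutions of the Aronsson equation
\begin{equation}\label{A}
A[u]:=H_p(x,Du)\cdot D\big(H(x,Du)-\lambda u\big)=0 .
\end{equation}
For $\lambda=0$ the converse is proved in [Y1]. Our sign convention is that
a subsolution satisfies $A[\psi]\ge0$ at points where $\psi\in C^2$ touches
it from above.

Jensen [J] proved uniqueness for $H=|p|^2$ and $\lambda=0$. His theorem was
extended to convex $H(p)$ by Jensen--Wang--Yu [JWY] and
Armstrong--Crandall--Julin--Smart [ACJS]. Lower order dependence changes the
picture. For $H=\frac12|p|^2$ and $\lambda=1$, Yu [Y3] showed that the
absolute minimizer is the largest solution, that the value of a tug-of-war
game is the smallest, and that there can be others in between. He asked how
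many there are and how they should be understood.

Dependence on $x$ causes the same difficulty even when $\lambda=0$. This was
found in [JWY], where it is related to nonuniqueness for the
Hamilton--Jacobi equation. See [Y2] for links with weak KAM theory.

\medskip
{\bf Example I.} {\it Let $\Omega=(-1,1)$, $\lambda=0$ and
$H=\frac12p^2-\frac12x^2$. For $0\le a\le1$, the functions
$$
\pm\int_{|x|}^1\sqrt{(y^2-a^2)_+}\,dy
$$
solve \eqref{A} and vanish on $\partial\Omega$. They are distinguished by
their value at $0$, the maximum point of the potential.}

\medskip
The most general positive result for $x$-dependent Hamiltonians that we know
is due to Miao--Wang--Zhou [MWZ]. It assumes $H(x,0)=\min_pH(x,p)=0$ for all
$x$, and so does not cover $\frac12|p|^2+V(x)$ with nonconstant $V$. This
leaves two problems.

\medskip
(1) For which $H(x,p)$ is the solution unique?

\medskip
(2) When it is not unique, what further data determine it?

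\medskip
To state the answers, call a locally Lipschitz function $w$ on an open set
$Z$ a \emph{$c$-subsolution} if $H(x,Dw)\le c$ a.e. Following [FS], call
$x_0\in Z$ an \emph{Aubry point} of $(Z,c)$ if no $c$-subsolution on $Z$ is
a $c'$-subsolution near $x_0$ with $c'<c$. We say that $x_0$ is \emph{free}
if there are an open set $Z\Subset\Omega$, a number $c$, and
$c$-subsolutions $w_1,w_2$ on $Z$, Lipschitz on $\bar Z$, such that
\begin{equation}\label{free}
x_0\text{ is an Aubry point of }(Z,c),\quad
w_1=w_2\text{ on }\partial Z,\quad w_1(x_0)\ne w_2(x_0).
\end{equation}
The set $\F$ of free points depends only on $H$ and $\Omega$.

Put $V(x)=\min_pH(x,p)$, a smooth function. A \emph{peak} of $V$ is a
connected component $K$ of some set $\{x\in\bar\Omega: V\ge c\}$ such that
$K\subset\Omega$ and $V=c$ on $K$. There is no peak exactly when
$\max_{\bar Z}V=\max_{\partial Z}V$ for every open $Z\subset\Omega$. We will
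refer to the condition
\begin{equation}\tag{M}
H(x,p)\ge H(x,0)\quad\text{for all }x,p,
\end{equation}
which holds, for instance, whenever $H$ is even in $p$.

\begin{theorem}\label{main}
Let $\lambda=0$. Suppose that $n\le3$, or that $n$ is arbitrary and
{\rm(M)} holds.

{\rm(i)} If $u,v\in C(\bar\Omega)$ are a viscosity subsolution and a
viscosity supersolution of \eqref{A}, then
$$
\max_{\bar\Omega}(u-v)=\sup_{\partial\Omega\cup\F}(u-v).
$$

{\rm(ii)} The following are equivalent.
\begin{itemize}
\item[\rm(a)] $\F$ is empty.
\item[\rm(b)] The comparison principle for \eqref{A} holds in every open
$Z\subset\Omega$.
\item[\rm(c)] In every open $Z\Subset\Omega$, an absolute minimizer in
$C(\bar Z)$ is determined by its boundary values.
\item[\rm(d)] In every open $Z\Subset\Omega$ and for every $c\in\R$, a
viscosity solution $w\in C(\bar Z)$ of $H(x,Dw)=c$ is determined by its
boundary values.
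\end{itemize}

{\rm(iii)} Under {\rm(M)}, every free point lies in a peak of $V$, and
{\rm(a)--(d)} hold if and only if $V$ has no peak.
\end{theorem}

A weaker form of (i) holds for every $\lambda$ and $n$. Consider the
characteristic system
\begin{equation}\label{char}
\dot\gamma=H_p(\gamma,p),\qquad \dot p=-H_x(\gamma,p)+\lambda p .
\end{equation}
Let $\A(v)$ be the union of the curves $\gamma(\R)$, over all solutions of
\eqref{char} that stay in a compact subset of $\Omega\times\R^n$ and satisfy
$p(s)\in D^-v(\gamma(s))$ for all $s\in\R$. We call it the \emph{Aubry set
of $v$}.

\begin{theorem}\label{aubry}
Let $\lambda$ and $n$ be arbitrary. If $u,v\in C(\bar\Omega)$ are a
subsolution and a supersolution of \eqref{A}, then
$$
\max_{\bar\Omega}(u-v)=\sup_{\partial\Omega\cup\A(v)}(u-v).
$$
Under {\rm(M)}, one may replace $\A(v)$ by
$\{x\in\Omega: DV(x)=0,\ 0\in D^-v(x)\}$.
\end{theorem}

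\begin{remark}
The results of [ACJS] and [MWZ] allow nonsmooth Hamiltonians and are not
contained in ours. We use the smoothness of $H$ in a Sard type argument,
which is also the only source of the restriction ``$n\le3$ or (M)''.
\end{remark}

The proof uses three known devices: the convexity criterion of [ACJS], the
finite difference argument of Armstrong--Smart [AS], and the patching of
Crandall--Gunnarsson--Wang [CGW]. In the earlier uniqueness theorems there
is one bad energy level, the minimum of $H$, and patching just above it
costs little. For general $H(x,p)$ there may be uncountably many bad levels.
We therefore patch at every level $c$ and study the largest value $G(c)$
that a regularization of $u-v$ takes where the energy is at least $c$. This
value is always attained on a complete characteristic. A Sard type lemma
then shows that the monotone function $G$ can decrease only if it has a
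jump, and a jump produces a free point.

Sard type arguments were used at a single energy level in work on the
quotient Aubry set by Sorrentino [S] and Fathi--Figalli--Rifford [FFR]. Our
treatment of the case $n\le3$ follows the idea of [FFR]. The equivalence of
(a) and (d) belongs to the first order theory of [FS] and [IM]; we include a
short proof.

\medskip
{\bf Outline.} Theorems \ref{main} and \ref{aubry} are proved in Section 2.
Section 3 describes the set of solutions when uniqueness fails and returns
to the questions of [Y3].

\medskip
{\bf Notations.} We write
$\Omega_\delta=\{x\in\Omega: d(x,\partial\Omega)>\delta\}$, and $D^-v(x)$
for the Fr\'echet subdifferential. The Legendre transform of $H$ in $p$ is
$L(x,\xi)$. Thus $\theta I\le D^2_\xi L\le\theta^{-1}I$ and
$V=-L(\cdot,0)$. We set
$$
\tau(a)=\int_0^ae^{-\lambda s}\,ds,\qquad \hat\tau(a)=e^{\lambda a}\tau(a).
$$
A curve $\gamma$ is \emph{calibrated} by $f$ at level $c$ if
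$(f\circ\gamma)'=L(\gamma,\dot\gamma)+\lambda f(\gamma)+c$.

\section{Proofs}

For $a>0$ let
$$
h_a(x,y)=\min\Big\{\int_0^ae^{-\lambda s}L(\gamma,\dot\gamma)\,ds:\
\gamma(0)=x,\ \gamma(a)=y\Big\}.
$$
We use the following standard facts; see [CS, Chapter 6]. Minimizers exist,
and $(\gamma,p)$ with $p=L_\xi(\gamma,\dot\gamma)$ solves \eqref{char}. For
fixed $a$, the function $h_a$ is locally Lipschitz, and minimizers with
endpoints in a bounded set have bounded speed. The vector $-p(0)$ is a
supergradient of $h_a(\cdot,\gamma(a))$ at $\gamma(0)$. If $\gamma$
minimizes on $[0,a_1]$ and $0<a_2<a_1$, then $h_{a-a_2}(\gamma(a_2),y)$ is
smooth for $(y,a)$ near $(\gamma(a_1),a_1)$.

For a bounded function $f$ on $\R^n$ put $T^0f=T_0f=f$ and
$$
T^af(x)=\sup_y\{e^{-\lambda a}f(y)-h_a(x,y)\},\qquad
T_af(y)=\inf_x e^{\lambda a}\{f(x)+h_a(x,y)\}.
$$
These are semigroups, and $T^aT_af\le f\le T_aT^af$. For $a>0$ both
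functions are locally Lipschitz. As $a\to0$, optimal curves have diameter
$O(\sqrt a)$, with a constant depending on $f$ only through $\sup|f|$. If
$f$ is uniformly continuous, then $T^af$ and $T_af$ tend to $f$ uniformly.

Replacing $(H(x,p),\lambda,u,v)$ by $(H(x,-p),-\lambda,-v,-u)$ reverses
curves and exchanges the roles of $(T^a,\tau)$ and $(T_a,\hat\tau)$. We call
this \emph{the symmetry}.

The first lemma is a version of the convexity criterion of [ACJS].

\begin{lemma}\label{convex}
Let $u$ be bounded and uniformly continuous on $\R^n$, and a subsolution of
\eqref{A} in $\Omega$. Given $\delta>0$, there is $t_0>0$, depending on $u$
only through $\sup|u|$, such that for $x\in\Omega_\delta$ the value
$T^au(x)$ is a convex function of $\tau(a)$, $0\le a\le t_0$. Likewise, for
a supersolution $v$, the value $T_av(x)$ is a concave function of
$\hat\tau(a)$.
\end{lemma}

\begin{proof}
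By the symmetry we need only treat $u$. Take $t_0$ so small that optimal
curves starting in $\Omega_\delta$ stay in $\Omega$. If convexity fails at
$x$, there are $a_1\in(0,t_0)$ and a function
$\psi=\kappa_0+\kappa_1\tau-\beta\tau^2$, with $\beta>0$, that touches
$a\mapsto T^au(x)$ from above at $a_1$. Let $\gamma$ be optimal for
$T^{a_1}u(x)$, put $y_1=\gamma(a_1)$, and fix $a_2\in(0,a_1)$. The function
$$
\Phi(y,a)=e^{\lambda a}\Big(\psi(a)+\int_0^{a_2}e^{-\lambda s}
L(\gamma,\dot\gamma)\,ds+e^{-\lambda a_2}h_{a-a_2}(\gamma(a_2),y)\Big)
$$
is smooth near $(y_1,a_1)$. It satisfies $u(y)\le\Phi(y,a)$ there, with
equality at $(y_1,a_1)$. The Hamilton--Jacobi equation for the action gives
\begin{equation}\label{HJ}
\Phi_a+H(y,D\Phi)-\lambda\Phi=\kappa_1-2\beta\tau(a).
\end{equation}
At $(y_1,a_1)$ we have $\Phi_a=0$ and $\Phi_{aa}\ge0$. Let
$b=H_p(y_1,D\Phi(y_1,a_1))$. Differentiating \eqref{HJ} in $a$, and in $y$
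along $b$, we find at that point
$$
\Phi_{aa}+b\cdot D\Phi_a<0,\qquad A[\Phi(\cdot,a_1)]=-b\cdot D\Phi_a .
$$
In particular $b\neq0$. The function
$\zeta(y)=\Phi\big(y,\,a_1+b\cdot(y-y_1)/|b|^2\big)$ touches $u$ from above
at $y_1$, and there
$$
A[\zeta]=A[\Phi(\cdot,a_1)]+2b\cdot D\Phi_a+\Phi_{aa}
=b\cdot D\Phi_a+\Phi_{aa}<0 .
$$
This is impossible for a subsolution.
\end{proof}

{\bf The setting.} Let $u,v\in C(\bar\Omega)$ be a subsolution and a
supersolution with
$$
m:=\max_{\bar\Omega}(u-v)>\max_{\partial\Omega}(u-v).
$$
Take any $\varepsilon>0$ with $\max_{\partial\Omega}(u-v)<m-3\varepsilon$.
Extend $u$ and $v$ to bounded uniformly continuous functions on $\R^n$, and
choose $\delta>0$, so that $u-v<m-3\varepsilon$ outside $O:=\Omega_\delta$.
Put
$$
\ou=T^tu,\qquad \uv=T_tv,\qquad \phi=\ou-\uv,\qquad s_0=m-2\varepsilon .
$$
Here $t>0$ is fixed so small that
\begin{itemize}
\item Lemma \ref{convex} applies on $[0,2t]$ at all points of
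$\Omega_{\delta/2}$;
\item optimal curves for $T^tu(x)$ and $T_tv(x)$, $x\in O$, stay in
$\Omega_{\delta/2}$;
\item $|\phi-(u-v)|<\varepsilon$ on $\R^n$.
\end{itemize}
Then $\max\phi>s_0$, the set $\{\phi\ge s_0\}$ is a compact subset of $O$,
and
\begin{equation}\label{near}
u-v>m-3\varepsilon\quad\text{on }\{\phi\ge s_0\}.
\end{equation}

Write $\tau=\tau(t)$ and $\hat\tau=\hat\tau(t)$. For bounded $f$ define
$$
e_f(x,y)=\frac{e^{-\lambda t}f(y)-f(x)-h_t(x,y)}{\tau},
$$
$$
S^+f(x)=\sup_ye_f(x,y)=\frac{T^tf-f}{\tau}(x),\qquad
S^-f(y)=\sup_xe_f(x,y)=\frac{f-T_tf}{\hat\tau}(y).
$$
For a constant $k$ we have $e_{f+k}=e_f-\lambda k$. Lemma \ref{convex},
together with $T_t\ou\ge u$ and $T^t\uv\le v$, gives
\begin{equation}\label{fd}
S^-\ou\le\frac{\ou-u}{\hat\tau}\le S^+\ou,\qquad
S^+\uv\le\frac{v-\uv}{\tau}\le S^-\uv\qquad\text{in }O.
\end{equation}
If $S^-\ou(x)=S^+\ou(x)$, then $T^au(x)$ is affine in $\tau(a)$ on $[0,2t]$.
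The same holds for $\uv$, $T_av$ and $\hat\tau(a)$.

The continuous function $\sigma=S^-\uv$ plays the role of the energy of $v$.
For $c\in[-\infty,\infty)$ let
$$
W_c=\{x\in O:\sigma(x)<c\},\qquad G(c)=\sup_{\R^n\setminus W_c}\phi .
$$
Set $D_c=0$ outside $W_c$; in particular $D_{-\infty}\equiv0$. When
$\lambda=0$ and $x\in W_c$, set
$$
D_c(x)=\inf\sum_{i=1}^k t\big(c-e_{\uv}(x_{i-1},x_i)\big).
$$
The infimum is over all finite chains with $x_0\notin W_c$,
$x_1,\dots,x_k\in W_c$ and $x_k=x$. Every term is positive. One-step chains
show that $D_c$ is bounded.

The next lemma is the main step.

\begin{lemma}\label{key}
Suppose that $c=-\infty$, or that $\lambda=0$ and $G(c)>s_0$. Then
\begin{equation}\label{gap}
\phi-D_c\le G(c)\quad\text{in }\R^n .
\end{equation}
Moreover, there is a bounded solution $(\gamma,p)$ of \eqref{char} on $\R$
such that $\phi\circ\gamma\equiv G(c)$, the curve $\gamma$ is calibrated by
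$u$ and by $v$ at some levels $c_u$ and $c_v$, and
\begin{equation}\label{lin}
T^au=u+c_u\tau(a),\quad T_av=v-c_v\hat\tau(a)\quad
\text{on }\gamma(\R),\ \text{for }0\le a\le t.
\end{equation}
If $\lambda=0$, then $c_u=c_v\ge c$. Under {\rm(M)}, $\gamma$ can be taken
constant.
\end{lemma}

\begin{proof}
Write $e=e_{\uv}$, $W=W_c$, $D=D_c$, $Q=\uv+D$ and
$\sigma_c=\max\{\sigma,c\}$.

\medskip
\emph{Step 1.} We claim that $Q$ is continuous in $O$, lower semicontinuous
in $\R^n$, and
\begin{equation}\label{Q}
S^+Q\le S^-Q=\sigma_c\quad\text{in }O.
\end{equation}
For $c=-\infty$ this is \eqref{fd}, so let $\lambda=0$ and $c\in\R$. For
$x\in O$,
$$
D(x)=\inf_y\big\{D(y)+t\big(\sigma_c(x)-e(y,x)\big)\big\}.
$$
If $x\in W$, this follows from the definition of $D$. If $x\notin W$, all
the expressions in braces are nonnegative. A maximizer $y$ of $e(\cdot,x)$
gives the value $0$, because $y\notin W$: either $y\notin O$, or
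$\sigma(y)\ge S^+\uv(y)\ge e(y,x)=\sigma(x)\ge c$.

Thus $Q=T_tQ+t\sigma_c$ in $O$. This proves $S^-Q=\sigma_c$ and the
continuity in $O$. Lower semicontinuity in $\R^n$ follows since $D\ge0$ and
$D=0$ outside $O$.

Now let $x\in O$. If $y\in W$, then $e_Q(x,y)\le S^-Q(y)=c$. If $y\notin W$,
then $e_Q(x,y)\le e(x,y)\le S^+\uv(x)\le\sigma(x)$. This proves \eqref{Q}.

\medskip
\emph{Step 2.} Let $g=\max(\ou-Q)$. Since $g\ge G(c)>s_0$, the maximum is
attained on a compact set $M\subset O$. The function $\ou-g$ touches $Q$
from below at each $x\in M$. So \eqref{fd} and \eqref{Q} give
\begin{equation}\label{chain}
\sigma_c=S^-Q\le S^-(\ou-g)\le S^+(\ou-g)\le S^+Q\le\sigma_c
\quad\text{on }M,
\end{equation}
and equality holds throughout. Let $x\in M$, and let $y$ attain the supremum
defining $S^-Q(x)$. Then $e_{\ou-g}(y,x)\le e_Q(y,x)$ by \eqref{chain},
which forces $y\in M$. Also
$\sigma_c(y)\ge S^+Q(y)\ge e_Q(y,x)=\sigma_c(x)$.

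Let $c^*=\max_M\sigma_c$. Starting from a point where $c^*$ is attained, we
obtain $x_0,x_1,\ldots\in M$ with
$$
\sigma_c(x_i)=e_Q(x_{i+1},x_i)=c^* .
$$
We claim that $\sigma(x_i)\to c^*$. This is clear if $c^*>c$. If $c^*=c$,
then $\lambda=0$ and
$$
D(x_i)-D(x_{i+1})=t\big(c-e(x_{i+1},x_i)\big)\ge t\big(c-\sigma(x_i)\big)\ge0,
$$
and the left sides have a finite sum.

By a diagonal argument there are $i_k\to\infty$ such that
$z_j=\lim_kx_{i_k-j}$ exists for every $j\in\mathbb Z$. Then $z_j\in M$ and
$\sigma(z_j)=c^*\ge c$. Hence $z_j\notin W$, $D(z_j)=0$ and $\phi(z_j)=g$.
It follows that $g=G(c)$, which is \eqref{gap}. We also have
$$
e_{\uv}(z_j,z_{j+1})=e_{\ou-g}(z_j,z_{j+1})=c^* .
$$
Together with \eqref{chain}, this shows that all the inequalities in
\eqref{fd} are equalities at $z_j$. Put $c_v=e^{-\lambda t}c^*$ and
$c_u=e^{\lambda t}(c^*-\lambda g)$. Then the identities \eqref{lin} hold at
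$z_j$ for $0\le a\le2t$, and
$$
e_v(z_j,z_{j+1})=c_v,\qquad e_u(z_j,z_{j+1})=c_u .
$$
In particular $(u-v)(z_j)$ is a constant $k$, and $c_u=c_v-\lambda k$.

\medskip
\emph{Step 3.} Join $z_j$ to $z_{j+1}$ by a minimizer on $[jt,(j+1)t]$, and
call the resulting curve $\gamma$. Each piece is optimal for
$T_tv(z_{j+1})$, so $\gamma$ lies in $\Omega_{\delta/2}$.

To study $v$ along $\gamma$, we may subtract $c_v$ from $H$ and so assume
$c_v=0$. Let $\omega$ solve
$\omega'=L(\gamma,\dot\gamma)+\lambda\omega$ with $\omega(jt)=v(z_j)$. Then
$\omega((j+1)t)=v(z_{j+1})$. Fix $s=jt+r$ with $0<r<t$. Following $\gamma$
from $z_j$ gives
$$
T_rv(\gamma(s))\le\omega(s).
$$
For $0\le a\le t+r$ we have $T_{t-r}(T_av)(z_{j+1})=v(z_{j+1})$. Following
$\gamma$ from $\gamma(s)$ to $z_{j+1}$ therefore gives
$$
T_av(\gamma(s))\ge\omega(s).
$$
So the concave function of Lemma \ref{convex} at the point $\gamma(s)$ has
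an interior minimum on $[0,t+r]$. It is therefore constant there and equal
to $\omega(s)$. This proves that $\gamma$ is calibrated by $v$, and it
proves the second identity in \eqref{lin}. The statements for $u$ follow by
the symmetry.

By calibration and \eqref{lin}, every arc of $\gamma$ of duration $t$ is a
minimizer. Hence $\gamma$ and $p=L_\xi(\gamma,\dot\gamma)$ form a bounded
solution of \eqref{char}. The function $y=(u-v)\circ\gamma$ solves
$y'=\lambda(y-k)$ with $y(0)=k$, so it is constant. By \eqref{lin},
$\phi\circ\gamma$ is constant too, and equals $G(c)$.

\medskip
\emph{Step 4.} Assume (M), so that $L_\xi(x,0)=0$. Testing \eqref{lin} with
constant curves gives $L(z,0)+\lambda v(z)+c_v\ge0$ for $z\in\gamma(\R)$.
Hence
$$
(v\circ\gamma)'\ge L(\gamma,\dot\gamma)-L(\gamma,0)\ge
\tfrac\theta2|\dot\gamma|^2 ,
$$
and $\int_\R|\dot\gamma|^2<\infty$. Along some sequence $s_k\to\infty$, the
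translates $\gamma(\cdot+s_k)$ converge locally in $C^1$. The limit is a
constant curve with all the required properties.
\end{proof}

{\bf Proof of Theorem \ref{aubry}.} We may assume that we are in the above
setting. Apply Lemma \ref{key} with $c=-\infty$. By \eqref{lin} and
calibration, $v+h_t(\cdot,\gamma(s+t))$ has a minimum at $\gamma(s)$. Hence
$p(s)\in D^-v(\gamma(s))$, and $\gamma(\R)\subset\A(v)$. By \eqref{near},
$u-v>m-3\varepsilon$ on $\gamma(\R)$, and $\varepsilon$ is arbitrarily
small. Under (M) the curve is constant, so $p=0$ and $DV(\gamma)=0$.
\qed

\medskip
In the rest of this section $\lambda=0$. We need a lemma of Ferry ([F]; see
also [FFR]):
\begin{quote}
\it If $E\subset\R^d$, $\alpha>1$, and $\psi:E\to\R$ satisfies
$|\psi(x)-\psi(y)|\le C|x-y|^\alpha$, then $\psi(E)$ has zero
$\frac d\alpha$-dimensional Hausdorff measure.
\end{quote}
In particular $\psi(E)$ is a Lebesgue null set if also $\alpha\ge d$.

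\begin{lemma}\label{sard}
Let $Z$ be open, $E\subset\{x\in Z:DV(x)=0\}$ and $\psi:E\to\R$. Suppose
that
\begin{equation}\label{path}
|\psi(x)-\psi(y)|\le C(\ell\sqrt\mu+\mu)
\end{equation}
whenever $x,y\in E$ are joined in $Z$ by a smooth path of length $\ell$ on
which $V$ has oscillation $\mu$. Then $\psi(E)$ is a null set.
\end{lemma}

\begin{proof}
We show by induction on $d$ that $\psi(E\cap N)$ is null for every smooth
$d$-dimensional submanifold $N$ of $Z$. The case $d=0$ is trivial. For
$d\ge1$ it suffices to work in a compact coordinate ball of $N$.

Let $E'$ consist of the points of $E\cap N$ at which all derivatives of
$V|_N$ of orders $1,\dots,2d+2$ vanish. On the coordinate segment between
$x,y\in E'$ we have $\ell\le C|x-y|$ and $\mu\le C|x-y|^{2d+3}$. So
$|\psi(x)-\psi(y)|\le C|x-y|^{d+2}$, and $\psi(E')$ is null.

At any other point of $E\cap N$, some derivative of $V|_N$ of order between
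$1$ and $2d+1$ vanishes and has nonzero gradient. These points lie in
finitely many hypersurfaces of $N$, to which the induction hypothesis
applies.
\end{proof}

\begin{lemma}\label{jump}
In the above setting, suppose that $n\le3$ or that {\rm(M)} holds. Then
there is $c\in\R$ with $G(c)>s_0$ and $G(c)>\lim_{c'\downarrow c}G(c')$.
\end{lemma}

\begin{proof}
The function $G$ is nonincreasing. It equals $\max\phi$ for very negative
$c$ and is at most $s_0$ for large $c$. By compactness, if $c_k\uparrow c$
and $G(c_k)\ge s>s_0$, then $G(c)\ge s$. So if the lemma were false, $G$
would take every value in $(s_0,\max\phi)$. We show instead that its values
above $s_0$ form a null set. For each such value choose $c$ and a curve
$\gamma$ as in Lemma \ref{key}, with $\gamma$ constant if (M) holds.

\medskip
\emph{Nonconstant curves.} Here $n\le3$. Let $z=\gamma(s)$. For all $y$,
$$
\ou(y)\ge u(\gamma(s+t))-h_t(y,\gamma(s+t)),\qquad
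\uv(y)\le v(\gamma(s-t))+h_t(\gamma(s-t),y),
$$
with equality at $y=z$. To estimate the two actions, add
$(1-|r-s|/t)(y-z)$ to $\gamma(r)$ for $|r-s|\le t$. The first variation of
the total action vanishes because $\gamma$ is an extremal. Hence
$$
\phi(y)\ge\phi(z)-C|y-z|^2\qquad(y\in O).
$$
The constant is the same for all our curves, since their speeds are
uniformly bounded. Thus $|\phi(z)-\phi(z')|\le C|z-z'|^2$ on the union of
these curves.

Each nonconstant curve meets a hyperplane $\{x_i=q\}$ with $q$ rational, and
$\phi$ is constant on the curve. These hyperplanes have dimension at most
$2$. By Ferry's lemma, the corresponding values form a null set.

\medskip
\emph{Constant curves.} Let $\gamma\equiv x$, with level $c^*\ge c$.
Calibration gives $V(x)=c^*$, and \eqref{char} gives $DV(x)=0$. By
\eqref{fd} and \eqref{lin}, $\sigma(x)\ge c^*$. Hence
$G(c^*)\ge\phi(x)=G(c)\ge G(c^*)$. So $x$ belongs to
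$$
E=\{x\in O:\ DV(x)=0,\ \sigma(x)\ge V(x),\ \phi(x)=G(V(x))>s_0\}.
$$
It remains to verify \eqref{path} for $\psi=\phi|_E$ and $Z=\R^n$.

Let $x,y\in E$. If $V(x)=V(y)$, then $\phi(x)=\phi(y)$. So suppose that
$V(x)<V(y)=:c'$. By monotonicity and \eqref{gap},
$$
0\le\phi(x)-\phi(y)=\phi(x)-G(c')\le D_{c'}(x).
$$
Take a path from $y$ to $x$ with length $\ell$ and oscillation $\mu$. Cut it
into $k=\lceil\ell/(t\sqrt\mu)\rceil$ arcs of equal length, with endpoints
$y=x_0,\dots,x_k=x$. If $x_i\in W_{c'}$, then
$e_{\uv}(x_i,x_{i-1})\le S^+\uv(x_i)<c'$. Therefore
$$
t\big(c'-e_{\uv}(x_{i-1},x_i)\big)\le
h_t(x_{i-1},x_i)+h_t(x_i,x_{i-1})+2c't .
$$
Traverse the arc in both directions at constant speed, which is at most
$\sqrt\mu$. We have
$$
L(z,\xi)+L(z,-\xi)\le-2V(z)+\theta^{-1}|\xi|^2,
$$
and $c'-V\le\mu$ on the path. So the right side of the preceding inequality
is at most $Ct\mu$. Since $y\notin W_{c'}$, we may start the chain at its
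last point outside $W_{c'}$. This gives
$D_{c'}(x)\le Ckt\mu\le C(\ell\sqrt\mu+t\mu)$, and Lemma \ref{sard} applies.
\end{proof}

The last lemma is a standard way to find Aubry points.

\begin{lemma}\label{limit}
Let $\gamma:(-\infty,0]\to Z$ have bounded speed, stay in a compact subset
of $Z$, and be calibrated at level $c$ by a function $w\in C(Z)$. Then every
limit point $x_0$ of $\gamma(s)$ as $s\to-\infty$ is an Aubry point of
$(Z,c)$.
\end{lemma}

\begin{proof}
Otherwise there are a locally Lipschitz $f$ and a continuous $\chi\ge0$ with
$\chi(x_0)>0$ and $H(x,Df)\le c-\chi$ a.e.\ in $Z$. Mollifying $f$ and using
the convexity of $H$, we get
$$
f(\gamma(0))-f(\gamma(-T))\le\int_{-T}^0
\big(L(\gamma,\dot\gamma)+c-\chi(\gamma)\big)\,ds .
$$
By calibration, $\int_{-T}^0\chi(\gamma)\,ds$ is at most twice the maximum
of $|w-f|$ on the closure of the curve. But this integral diverges as
$T\to\infty$, because $\gamma$ returns near $x_0$ with bounded speed.
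\end{proof}

{\bf Proof of Theorem \ref{main}.}

\emph{Step I: proof of {\rm(i)}.} We may assume that we are in the above
setting. Take $c$ from Lemma \ref{jump}, and choose $s>s_0$ with
$$
\lim_{c'\downarrow c}G(c')<s<G(c).
$$
Let $Z=\{\phi>s\}\Subset O$. By the definition of $G$, we have $\sigma\le c$
in $Z$.

We claim that $S^+\ou\le c$ in $Z$ as well. Suppose that
$S^+\ou(x)=c'>c$ for some $x\in Z$. The symmetry leaves $\phi$ unchanged and
replaces $\sigma$ by $S^+\ou$. So Lemma \ref{key} yields a curve on which
$\phi\ge\phi(x)$ and \eqref{lin} holds with a level at least $c'$. This
curve lies in $Z$, and $\sigma\ge c'$ on it by \eqref{fd}, a contradiction.

By Lemma \ref{convex}, it follows that
$$
T^a\ou\le\ou+ca,\qquad T_a\uv\ge\uv-ca\qquad\text{in }Z,\ 0\le a\le t .
$$
Letting $a\to0$ at points of differentiability, we see that $\ou$ and $\uv$
are $c$-subsolutions in $Z$.

Now let $\gamma$ be the curve given by Lemma \ref{key} for $c$. It lies in
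the compact subset $\{\phi=G(c)\}$ of $Z$. Its level is at least $c$, and is
at most $\sigma\le c$. By Lemma \ref{limit}, a limit point $x_0$ of $\gamma$
is an Aubry point of $(Z,c)$. The $c$-subsolutions $\ou-s$ and $\uv$ agree
on $\partial Z$ and differ at $x_0$. Hence $x_0\in\F$, and
$(u-v)(x_0)>m-3\varepsilon$ by \eqref{near}. This proves (i).

The free points of an open subset of $\Omega$ belong to $\F$. So (a) implies
(b). Since absolute minimizers are viscosity solutions, (b) implies (c).

\medskip
\emph{Step II: {\rm(c)} implies {\rm(a)}.} We use the existence theorem of
[BJW] and [CDP]: in any bounded open set, Lipschitz boundary values are
attained by an absolute minimizer that is continuous up to the boundary.

Let $x_0,Z,c,w_1,w_2$ be as in \eqref{free}. Let $u_j$ be an absolute
minimizer in $Z\setminus\{x_0\}$ that equals $w_j$ on
$\partial Z\cup\{x_0\}$. For $\eta>0$, compare $u_j$ with $w_j\pm\eta$ on
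the set $\{\pm(u_j-w_j)>\eta\}\Subset Z\setminus\{x_0\}$. Since also
$Du_j=Dw_j$ a.e.\ on $\{u_j=w_j\}$, we find that $u_j$ is a $c$-subsolution
in $Z$.

We claim that $u_j$ is an absolute minimizer in all of $Z$. Otherwise there
are $Y\Subset Z$ and a competitor $f$ with
$$
c':=\esssup_YH(x,Df)<\esssup_YH(x,Du_j)\le c .
$$
If $x_0\in Y$, replacing $u_j$ by $f$ in $Y$ contradicts the fact that $x_0$
is an Aubry point. If $x_0\notin Y$, the comparison just made, with $f$ in
place of $w_j$, gives $H(x,Du_j)\le c'$ a.e.\ in $Y$, again a contradiction.
Thus $u_1$ and $u_2$ are different absolute minimizers with the same values
on $\partial Z$.

\medskip
\emph{Step III: {\rm(a)} and {\rm(d)} are equivalent.} Assume \eqref{free},
with $w_1(x_0)<w_2(x_0)$. Let $\bar w$ be the supremum of all
$c$-subsolutions in $C(\bar Z)$ that equal $w_1$ on $\partial Z$. Let
$\hat w$ be the supremum of those that are also at most $w_1(x_0)$ at $x_0$.
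The gradients in these families are uniformly bounded. So $\bar w$ and
$\hat w$ are $c$-subsolutions in $C(\bar Z)$ that equal $w_1$ on
$\partial Z$.

By Perron's argument [CIL], both are viscosity solutions of $H(x,Dw)=c$,
except possibly for $\hat w$ at $x_0$. If $\hat w$ failed the supersolution
test at $x_0$, the usual bump construction would give a $c$-subsolution that
is strict near $x_0$. This is impossible at an Aubry point. Since
$\hat w(x_0)<w_2(x_0)\le\bar w(x_0)$, (d) fails.

Conversely, let $w_1,w_2\in C(\bar Z)$ solve $H(x,Dw)=c$, with equal
boundary values and $\eta=\max(w_1-w_2)>0$. From any point of $Z$ there is a
backward curve of bounded speed, calibrated by the solution $w_2$, that
continues until it reaches $\partial Z$ (see [FS], [IM]). Start it at a
maximum point of $w_1-w_2$. Since $w_1$ is a $c$-subsolution, $w_1-w_2$
cannot decrease as we move backward. So the curve stays in
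$\{w_1-w_2=\eta\}$ for all negative times. Apply Lemma \ref{limit} in
$\{w_1-w_2>\eta/2\}$. The functions $w_1-\eta/2$ and $w_2$ then show that a
limit point of the curve is free.

\medskip
\emph{Step IV: proof of {\rm(iii)}.} Assume (M) and \eqref{free}. The
existence of $w_1$ gives $V\le c$ in $Z$, so constants are $c$-subsolutions.
Since $x_0$ is an Aubry point, $V(x_0)=c$. Let $K$ be the component of
$\{x\in\bar\Omega:V\ge c\}$ that contains $x_0$, and extend $w=w_1-w_2$ by
zero outside $Z$.

The set $E=Z\cap\{V=c\}$ consists of critical points of $V$. By \eqref{H}
and (M), $\frac\theta2|Dw_j|^2\le c-V$ a.e.\ in $Z$. Hence $w|_E$ satisfies
\eqref{path}, and $w(E)$ is null by Lemma \ref{sard}. If $K$ were not
contained in $Z$, then by connectedness $w(E)$ would contain every number
strictly between $0$ and $w(x_0)$. So $K\subset Z$, and $K$ is a peak.

Finally, suppose that $V$ has a peak $K$ at height $c$. As $K$ is a
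component of a compact set, there is an open $Z$ with
$K\subset Z\Subset\Omega$ and $V<c$ on $\partial Z$. Let
$c_1=\max_{\bar Z}V=V(x_0)$. Choose $\chi\in C_c^\infty(Z)$ equal to $1$
near $Z\cap\{V=c_1\}$. For small $\eta>0$, both $0$ and $\eta\chi$ are
$c_1$-subsolutions in $Z$. Since $H(x,p)\ge V(x)$, the point $x_0$ is an
Aubry point of $(Z,c_1)$. Thus $x_0$ is free.
\qed

\section{Intermediate solutions}

We now look at the set of solutions when it has more than one element. The
first result shows that the peaks in Theorem \ref{main} count the parameters
exactly. It applies, for example, to $\frac12|p|^2+V(x)$ when $V$ has
finitely many critical points in $\bar\Omega$.

\begin{theorem}\label{param}
Let $\lambda=0$ and assume {\rm(M)}. Suppose that the peaks of $V$ are the
single points $x_1,\dots,x_k$. For given boundary values, the map
$$
u\mapsto(u(x_1),\dots,u(x_k))
$$
is injective on the solutions of \eqref{A} in $C(\bar\Omega)$. For zero
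boundary values, its image contains a neighborhood of $0\in\R^k$.
\end{theorem}

\begin{proof}
Injectivity follows from Theorem \ref{main}(i) and (iii). Put $c_j=V(x_j)$.
As in Step IV, choose disjoint open sets $Z_j\Subset\Omega$ with
$x_j\in Z_j$ and $V<c_j$ on $\partial Z_j$. Then $V\le c_j$ in $Z_j$, since
otherwise $Z_j$ would contain another peak. Choose
$\chi_j\in C_c^\infty(Z_j)$ equal to $1$ on a neighborhood $N_j$ of
$Z_j\cap\{V=c_j\}$.

Let $|a_j|\le\eta$ for all $j$. Let $u$ be an absolute minimizer in
$\Omega'=\Omega\setminus\{x_1,\dots,x_k\}$ with $u=0$ on $\partial\Omega$
and $u(x_j)=a_j$. There is no peak in $\Omega'$, and constants are
solutions. So $|u|\le\eta$ by Theorem \ref{main}.

For small $\eta$, the functions $f^\pm=a_j\pm3\eta(1-\chi_j)$ are
$c_j$-subsolutions in $Z_j$. For $\beta>0$, the sets
$Z_j\cap\{\pm(u-f^\pm)>\beta\}$ are compactly contained in
$Z_j\setminus\{x_j\}$. Minimality gives $H(x,Du)\le c_j$ a.e.\ on these
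sets, and hence a.e.\ on $N_j\cap\{u\ne a_j\}$. On $\{u=a_j\}$ we have
$Du=0$ a.e. So $u$ is a $c_j$-subsolution in $N_j$.

Since $x_j$ is an Aubry point of $(N_j,c_j)$, the argument of Step II shows
that $u$ is an absolute minimizer in $N_j$. Thus $u$ solves \eqref{A} in all
of $\Omega$.
\end{proof}

The first question in [Y3] asks whether there are infinitely many solutions
between the largest and the smallest one whenever these differ. The answer
is yes, for every equation \eqref{A}.

\begin{theorem}\label{between}
Let $\lambda$ and $n$ be arbitrary. Let $u_1\le u_2$ be solutions of
\eqref{A} in $C(\bar\Omega)$ with the same boundary values, and let
$m=\max(u_2-u_1)=(u_2-u_1)(x_0)$. For each $s\in[0,m]$ there is a solution
$u$ with $u_1\le u\le u_2$ and $u(x_0)=u_1(x_0)+s$.
\end{theorem}

\begin{proof}
Equation \eqref{A} is invariant under the addition of constants. Hence
$$
f_1=\max\{u_1,\,u_2-m+s\},\qquad f_2=\min\{u_2,\,u_1+s\}
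$$
are a subsolution and a supersolution. They satisfy
$u_1\le f_1\le f_2\le u_2$, and both equal $u_1(x_0)+s$ at $x_0$.

Let $u$ be the supremum of all subsolutions $f\in C(\bar\Omega)$ with
$f_1\le f\le f_2$. By Lemma \ref{convex}, each such $f$ satisfies
$T^af\le f+Ca$ in $\Omega_\delta$ for small $a$, with $C$ independent of
$f$. Taking $a=|x-y|$ gives $f(y)-f(x)\le C|x-y|$ for $x\in\Omega_\delta$
and $y$ near $x$. So $u$ is locally Lipschitz, and Perron's argument [CIL]
shows that it is a solution. It is continuous up to the boundary because
$u_1\le u\le u_2$.
\end{proof}

\begin{remark}
The second question in [Y3] asks for the meaning of the intermediate
solutions. Theorem \ref{aubry} gives an answer for all the Hamiltonians
$H(x,p)-\lambda z$. The boundary carries only part of the Dirichlet data,
and the rest is carried by the Aubry set: two solutions $u,v$ that agree on
$\partial\Omega\cup\A(u)\cup\A(v)$ are equal. For the equation
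$\Delta_\infty u=|Du|^2$ of [Y3], the relevant points are critical points of
the solutions. This agrees with the description by wells and flat pieces
given there.
\end{remark}

\begin{remark}
Two questions are not settled by our method.

\smallskip
Q1. Does Theorem \ref{main} hold for $n\ge4$ without (M)? The only missing
step is the treatment of nonconstant curves in Lemma \ref{jump}. It
resembles Mather's problem on the quotient Aubry set; see [FFR].

\smallskip
Q2. For $\lambda>0$ and general $H$ satisfying \eqref{H}, is an absolute
minimizer always the largest solution, as it is for $H=\frac12|p|^2$?
\end{remark}

\end{document}
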